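\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ba}{\mathbf a}
\newcommand{\fp}{\operatorname{f.p.}}

\begin{document}
\title{Spectral determinant on Euclidean triangle envelopes: a short proof of convexity, absolute minimum, and small-angle asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalvin's theorem on the determinant of the Friedrichs Laplacian on isosceles triangle envelopes of unit area. The logarithm of the determinant is an analytic convex function of the angle, it is smallest for the equilateral envelope, and it has explicit small-angle asymptotics. The proof uses no gluing formula, no anomaly formula, and no determinant of a finite cone. Convexity follows by completing a square, and it holds for all triangles, isosceles or not. We also correct one coefficient and the remainder terms in the original asymptotics.
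\end{abstract}

\section{Introduction}\label{Intro}

Osgood, Phillips, and Sarnak~\cite{OPS} showed that, among smooth metrics of given area in a conformal class on a closed surface, constant curvature maximizes the determinant of the Laplacian. When conical angles are allowed to vary, the most symmetric surface may instead be a minimizer. Kalvin~\cite[Theorem 2.1]{K} proved this for isosceles triangle envelopes (doubles of isosceles Euclidean triangles) of unit area, and he found how the determinant blows up when an angle shrinks to zero.

His proof has two parts. The first is an explicit formula for the determinant. It combines the Burghelea--Friedlander--Kappeler gluing formula~\cite{BFK} for singular metrics, the Polyakov--Alvarez formula, the determinants of a sphere and a disk, and Spreafico's determinant of a finite cone~\cite{Sp}. The more general formulas in~\cite{Kok,K2,K3} rest on the same tools. The second part is convexity. There the second derivative is bounded from below, through truncated series, by a long elementary expression. The verification that this expression is positive is omitted, and a graph is shown.

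Another route to the explicit formula is due to Aurell and Salomonson~\cite{AS1,AS2}. They vary the angles, read off the variation of the determinant from the heat kernel of an infinite cone, and fix the constant of integration on a surface with known spectrum. Their argument is partly heuristic. Kokotov and Korikov~\cite{KK} gave a rigorous version for all polyhedra of genus zero, using elliptic theory in singularly perturbed domains, resolvent asymptotics, and Carslaw's contour integral.

In this paper we follow the plan of Aurell and Salomonson for the first part and give a new argument for the second. Three observations make the proof short.
\begin{enumerate}
\item The three vertices can be kept at $0,1,\infty$. All the Laplacians then have the same Dirichlet form on the same Sobolev space, so ordinary analytic perturbation theory applies.
\item The heat trace of an infinite cone with a Gaussian weight is a geometric series. Its sum gives both local quantities that we need, with no contour integration.
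\item For a triangle with angles $\pi a_j$, the one troublesome term in the formula is a small perturbation of $\frac1{12}U(\log U-\kappa)$, where $U=\sum 1/a_j-1$ and $\kappa$ is a constant. Its second derivative can be estimated by hand in a few lines.
\end{enumerate}
Besides classical identities for special functions, we quote only Rellich's perturbation theorem, the Gaussian upper bound for heat kernels, and the Bessel series for the heat kernel of a cone.

The argument does not need two angles to be equal, so it gives convexity and the absolute minimum among all triangle envelopes of unit area. For that family, the second derivatives at the equilateral envelope were studied in~\cite[Section 5]{K3}; see also~\cite{K4}. As far as we know, global convexity is new.

Section~\ref{StR} states the theorem and Section~\ref{ExplFla} the explicit formula. The formula is proved in Sections~\ref{Unif} and~\ref{ProofProp}, and the theorem in Section~\ref{Min}. Section~\ref{Area} comments on other areas. Appendix~\ref{APX} treats the one auxiliary integral that occurs.

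\section{Statement of the problem and main results}\label{StR}

Let
$$
\Sigma=\{\ba=(a_1,a_2,a_3):\ a_j>0,\ a_1+a_2+a_3=1\}.
$$
For $\ba\in\Sigma$ take two copies of a Euclidean triangle of area $1/2$ with angles $\pi a_j$, and identify their boundaries. On the resulting envelope let $\Delta_\ba$ be the Friedrichs extension of the nonnegative Laplacian from smooth functions that vanish near the vertices. Let $\zeta_\ba(s)$ be the sum of $\lambda^{-s}$ over its nonzero eigenvalues, continued analytically from $\Re s>1$, and put $\log\det\Delta_\ba=-\zeta_\ba'(0)$. As in~\cite{K}, we write $\Delta_\beta$ in the isosceles case
$$
\ba=(\beta+1,\ \beta+1,\ -2\beta-1),\qquad -1<\beta<-1/2.
$$
Throughout, $\zeta_R$ is the Riemann zeta function, $\gamma$ is Euler's constant, and $A$ is the Glaisher--Kinkelin constant, so $\log A=\frac1{12}-\zeta_R'(-1)=0.248754\ldots$

\begin{theorem}[Determinant on triangle envelopes of unit area]\label{main}\
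\begin{enumerate}
\item $\log\det\Delta_\ba$ is real analytic on $\Sigma$. In particular, $\log\det\Delta_\beta$ is real analytic in $\beta$.

\item $\det\Delta_\beta$ tends to infinity at both ends of the interval. As $\beta\to-1^+$,
\begin{equation}\label{As1}
\begin{aligned}
\log\det\Delta_\beta={}&-\frac{\log(\beta+1)}{6(\beta+1)}+\Bigl(\frac{\log(8\pi)}6-4\log A\Bigr)\frac1{\beta+1}\\
&-\log(\beta+1)-\log2-\frac{\beta+1}6\log(\beta+1)+O(\beta+1),
\end{aligned}
\end{equation}
and as $\beta\to-1/2^-$,
\begin{equation}\label{As2}
\begin{aligned}
\log\det\Delta_\beta={}&\frac{\log(-2\beta-1)}{12(2\beta+1)}-\Bigl(\frac{\log2}6+\frac{\log\pi}{12}-2\log A\Bigr)\frac1{2\beta+1}\\
&-\frac34\log(-2\beta-1)-\frac12\log2-\frac14\log\pi\\
&+\frac{2\beta+1}3\log(-2\beta-1)+O(2\beta+1).
\end{aligned}
\end{equation}

\item The second derivative of $\log\det\Delta_\ba$ along every line in $\Sigma$ is positive. In particular, $\log\det\Delta_\beta$ is strictly convex in $\beta$. Moreover,
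\begin{equation}\label{minval}
\log\det\Delta_\ba\geq\frac23\log\pi+\frac13\log\frac23-2\log\Gamma\Bigl(\frac23\Bigr),
\end{equation}
and equality holds exactly for the equilateral envelope, $\beta=-2/3$.
\end{enumerate}
\end{theorem}

\begin{remark}\upshape
The expansions differ in two ways from those printed in the arXiv version of~\cite[Theorem 2.1]{K}. That version has $\frac16$ in place of $\frac{\log2}6$ in~\eqref{As2}. It also omits the last explicit term of each expansion, although this term is larger than the stated remainder. These are slips in the expansion only: the explicit formula in~\cite[Proposition 3.1]{K} also leads to~\eqref{As1} and~\eqref{As2}. The omitted terms come from its summand containing $\log c_\beta$.
\end{remark}

\section{Determinant as a function of angles}\label{ExplFla}

For $\ba\in\Sigma$ put
\begin{equation}\label{UV}
U=\sum_{j=1}^3\frac1{a_j}-1=\prod_{j=1}^3\frac{1-a_j}{a_j},\qquad
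V=\sum_{j=1}^3g(a_j),\qquad g(x)=\log\frac{\Gamma(1+x)}{\Gamma(2-x)}.
\end{equation}
The two expressions for $U$ agree because $\sum a_j=1$. For $a>0$ put
\begin{equation}\label{R}
R(a)=\int_0^\infty\frac{f(ay)}{y(e^y-1)}\,dy,\qquad f(x)=\frac2x+\frac x6-\coth\frac x2.
\end{equation}
Lemma~\ref{LR} shows that $R$ is analytic and convex. Finally, let
$$
\kappa=24\log A-\log(4\pi)=3.439\ldots
$$

\begin{proposition}[Determinant as a function of angles]\label{formula}
For every $\ba\in\Sigma$,
\begin{equation}\label{logdet}
\log\det\Delta_\ba=\frac U{12}(\log U+V-\kappa)-\frac12\log(4a_1a_2a_3)+\sum_{j=1}^3R(a_j)-R(1).
\end{equation}
\end{proposition}

Formulas for this determinant are known~\cite{AS2,K,K2,K3,KK}. The arrangement~\eqref{logdet} is chosen to make convexity easy, and the proof below uses none of those formulas.

\section{Uniformization}\label{Unif}

Let $X$ be the Riemann sphere with the metric
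$$
m_\ba=|z|^{2a_1-2}|z-1|^{2a_2-2}|dz|^2,
$$
and let $dS$ be its area element. By the Schwarz--Christoffel formula, $X$ is the double of a triangle with angles $\pi a_1,\pi a_2,\pi a_3$ at $z=0,1,\infty$. The side $[0,1]$ has length $\ell=\Gamma(a_1)\Gamma(a_2)/\Gamma(1-a_3)$. The law of sines and the reflection formula for $\Gamma$ give the area of $X$ (cf.~\cite[Proposition 5]{AS1}):
\begin{equation}\label{S}
S=\ell^2\,\frac{\sin\pi a_1\sin\pi a_2}{\sin\pi a_3}=\pi\prod_{j=1}^3\frac{\Gamma(a_j)}{\Gamma(1-a_j)}=\pi Ue^V.
\end{equation}
Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the Friedrichs Laplacian on $X$. Rescaling to unit area gives
\begin{equation}\label{scale}
\zeta_\ba(s)=S^{-s}\xi(s),\qquad \xi(s)=\sum_{k\geq1}\lambda_k^{-s}.
\end{equation}

Now let $\ba=\ba(\tau)$ run over a compact segment in $\Sigma$ with constant velocity $(v_1,v_2,v_3)\neq0$, so that $\sum v_j=0$. A dot denotes $d/d\tau$. All estimates in this section and the next are uniform in $\tau$. We have
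$$
\dot m_\ba=h\,m_\ba,\qquad h=2v_1\log|z|+2v_2\log|z-1|,\qquad \dot S=\int_Xh\,dS.
$$
Use the coordinates $z_1=z$, $z_2=z-1$, $z_3=1/z$ at the vertices. Near the $j$-th vertex $h=2v_j\log|z_j|+O(|z_j|)$, and the distance to the vertex is $r=a_j^{-1}|z_j|^{a_j}(1+O(|z_j|))$. Since $a_j<1$, it follows that
\begin{equation}\label{h}
h=\frac{v_j}{a_j}\log(a_j^2r^2)+O(r).
\end{equation}

We next differentiate the eigenvalues. Let $H^1$ be the Sobolev space of the round sphere, and consider on it the forms
$$
E(u,w)=\int_X\nabla u\cdot\nabla\bar w\,dS,\qquad B(u,w)=\int_Xu\bar w\,dS.
$$
By conformal invariance, $E$ does not depend on $\tau$. The density of $dS$ with respect to the round area has a positive lower bound, and it is an analytic function of $\tau$ with values in $L^p$ for some $p>1$. The embedding $H^1\subset L^q$ is compact for every $q<\infty$. Hence $B$ is an analytic family of compact forms, and $E+B$ is an equivalent inner product on $H^1$. Points have zero capacity, so $H^1$ is the form domain of the Friedrichs Laplacian for every $\tau$.

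Identify the forms with operators on $H^1$. Then the numbers $(1+\lambda_k)^{-1}$ are the eigenvalues of the analytic family of compact selfadjoint operators $(E+B)^{-1/2}B(E+B)^{-1/2}$. By Rellich's theorem~\cite[Chapter VII, \S3]{Kato}, each nonzero eigenvalue of such a family splits locally into analytic branches with analytic orthonormal eigenvectors. Thus each $\lambda_k$ is continuous and piecewise analytic in $\tau$. Differentiate $E(u_k,w)=\lambda_kB(u_k,w)$ and then set $w=u_k$. For $\tau$ outside a countable set this gives
\begin{equation}\label{var}
\dot\lambda_k=-\lambda_k\int_Xh\,|u_k|^2\,dS,
\end{equation}
where the eigenfunctions $u_k$ form an orthonormal basis of $L^2(X,dS)$.

\section{Proof of Proposition~\ref{formula}}\label{ProofProp}

We use two standard facts about heat kernels. The first is the Gaussian bound~\cite{Ar,SC}. If a measurable metric on the plane or the sphere lies between $\Lambda^{-1}$ and $\Lambda$ times the standard one, then its heat kernel satisfies
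\begin{equation}\label{Gauss}
0\leq K_t(x,y)\leq Ct^{-1}e^{-d(x,y)^2/(Ct)},\qquad 0<t\leq1,\quad C=C(\Lambda).
\end{equation}
This applies, locally uniformly in the angles, to the infinite cone $dr^2+a^2r^2d\theta^2$, $\theta\in\mathbb R/2\pi\mathbb Z$. It also applies to $X$, which is a piecewise affine image of one fixed envelope and hence a bi-Lipschitz image of the sphere.

By the maximum principle, $K_t(x,x)$ differs from the Dirichlet heat kernel of the $\delta$-ball about $x$ by at most
$$
\sup\{K_{t'}(x,y):\ d(x,y)=\delta,\ t'\leq t\}=O(e^{-c/t}),\qquad c>0.
$$
So this ball determines $K_t(x,x)$ up to $O(e^{-c/t})$. This is Kac's principle of not feeling the boundary~\cite{Kac}; we call it \emph{locality}.

The second fact comes from separation of variables~\cite[Section 3]{Ch}. On the infinite cone, the diagonal of the Friedrichs heat kernel is
\begin{equation}\label{cone}
K^a_t(r)=\frac{e^{-r^2/(2t)}}{4\pi at}\sum_{m\in\mathbb Z}I_{|m|/a}\Bigl(\frac{r^2}{2t}\Bigr),
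\end{equation}
where $I_\nu$ is the modified Bessel function. We record its excess over the Euclidean kernel in the signed measure
$$
d\mu_a=\Bigl(K_1^a(r)-\frac1{4\pi}\Bigr)2\pi a\,r\,dr,\qquad r>0.
$$
Since $K_1^a(r)=r^{-2}K^a_{1/r^2}(1)$, locality and~\eqref{Gauss} show that $\mu_a$ has density $O(e^{-cr^2})$.

\begin{lemma}\label{L1}
The total mass of $\mu_a$ is $\frac1{12}(\frac1a-a)$. Moreover,
\begin{equation}\label{J}
J(a):=\frac1a\int\bigl(\log(a^2r^2)-\gamma\bigr)\,d\mu_a=\frac{\log4-24\log A}{12a^2}+\frac1{2a}-R'(a)+J_0,
\end{equation}
where $J_0$ does not depend on $a$.
\end{lemma}

The value of the mass is classical~\cite{Ch}. The Gaussian weight in the proof plays the same role as the harmonic regulator in the physics of anyons~\cite{CGO}.

\begin{proof}
We use the Laplace transform~\cite[6.611]{GR}
$$
\int_0^\infty e^{-x\cosh u}I_\nu(x)\,dx=\frac{e^{-\nu u}}{\sinh u},\qquad u>0,\quad\nu\geq0,
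$$
with $x=r^2/2$ and $u=ay$. Put $q=\sinh^2(ay/2)$, so that $1+2q=\cosh ay$. The series~\eqref{cone} becomes geometric:
\begin{equation}\label{Lap}
\int e^{-qr^2}d\mu_a=\sum_{m\in\mathbb Z}\frac{e^{-|m|y}}{2\sinh ay}-\frac a{4q}=\frac{\coth(y/2)-a\coth(ay/2)}{2\sinh ay}.
\end{equation}
Letting $y\to0$ gives the mass.

To find $J$, integrate the identity
$$
\log r^2=-\gamma-\log\varepsilon-\int_\varepsilon^\infty e^{-qr^2}\frac{dq}q+O(\varepsilon r^2)
$$
against $\mu_a$. Take $\varepsilon=\sinh^2(a\eta/2)$ with $\eta\to0^+$, and use~\eqref{Lap} together with $dq/q=a\coth(ay/2)\,dy$. The result is
$$
J(a)=\frac{\log2-\gamma}6\Bigl(\frac1{a^2}-1\Bigr)-\fp\int_0^\infty\frac{\coth(y/2)-a\coth(ay/2)}{4\sinh^2(ay/2)}\,dy.
$$
Here $\fp\int_0^\infty$ is the limit of $\int_\eta^\infty$ after multiples of $\eta^{-2}$, $\eta^{-1}$, and $\log\eta$ are discarded. Since $\coth(y/2)=1+2/(e^y-1)$, the definition~\eqref{R} of $f$ lets us write the integrand as
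$$
\frac{1-a\coth(ay/2)}{4\sinh^2(ay/2)}+\frac2{a^2y^2(e^y-1)}-\frac1{6(e^y-1)}+\frac{f'(ay)}{e^y-1}.
$$
The integral of the first term over $(\eta,\infty)$ is
$$
\frac{\coth(a\eta/2)-1}{2a}-\frac1{4\sinh^2(a\eta/2)},
$$
with finite part $\frac1{12}-\frac1{2a}$. The second term contributes $2/a^2$ times the constant term at $s=0$ of the analytically continued Mellin transform
$$
\int_0^\infty\frac{y^{s-2}\,dy}{e^y-1}=\Gamma(s-1)\zeta_R(s-1)=\frac1{12s}+\log A-\frac\gamma{12}+O(s).
$$
The third term does not depend on $a$, and the fourth contributes $R'(a)$. On adding these, the multiples of $\gamma/a^2$ cancel and~\eqref{J} follows.
\end{proof}

\begin{lemma}\label{L2}
The function $\xi$ continues analytically to $s=0$, and
$$
\xi(0)=\frac U{12}-1,\qquad \frac d{d\tau}\bigl(\xi'(0)+\log S\bigr)=\sum_{j=1}^3v_jJ(a_j).
$$
\end{lemma}

\begin{proof}
Let $K_t$ be the heat kernel of $X$. For $\phi=1$ and $\phi=h$ put
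$$
\Theta_\phi(t)=\sum_{k\geq1}e^{-t\lambda_k}\int_X\phi\,|u_k|^2\,dS=\int_X\phi(x)\Bigl(K_t(x,x)-\frac1S\Bigr)dS.
$$
For $t\geq1$ the last bracket lies between $0$ and $e^{-(t-1)\lambda_1}K_1(x,x)$, so $\Theta_\phi$ decays exponentially.

For $t\leq1$, locality lets us replace $K_t(x,x)$ by $K^{a_j}_t(r)$ in a small fixed neighbourhood of the $j$-th vertex, and by $1/(4\pi t)$ elsewhere. The error is $O(e^{-c/t})$. The substitution $r\mapsto r\sqrt t$ turns $(K_t^a(r)-1/(4\pi t))\,2\pi a\,r\,dr$ into $d\mu_a$. Hence~\eqref{h} and the decay of $\mu_a$ give
\begin{align*}
\Theta_1(t)&=\frac S{4\pi t}-1+\sum_j\int d\mu_{a_j}+O(e^{-c/t}),\\
\Theta_h(t)&=\frac{\dot S}{4\pi t}-\frac{\dot S}S+\sum_j\frac{v_j}{a_j}\int\log(a_j^2r^2t)\,d\mu_{a_j}+O(\sqrt t).
\end{align*}
Since $\Gamma(s)\xi(s)=\int_0^\infty t^{s-1}\Theta_1(t)\,dt$, the first expansion continues $\xi$ to $s=0$. By Lemma~\ref{L1} it also gives $\xi(0)=U/12-1$.

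For $\Re s>1$, formula~\eqref{var} and Fubini's theorem give
\begin{equation}\label{diff}
\xi(s)\Big|_{\tau_0}^{\tau_1}=\int_{\tau_0}^{\tau_1}\Bigl(\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\Theta_h(t)\,dt\Bigr)d\tau.
\end{equation}
Absolute convergence follows from $h\in L^1(X,dS)$, the bound~\eqref{Gauss}, and the decay for $t\geq1$. Write the second expansion as
$$
\Theta_h(t)=\frac{\dot S}{4\pi t}+P\log t+N+O(\sqrt t).
$$
It continues the bracket in~\eqref{diff} analytically to $\Re s>-1/2$, $s\neq1$, with bounds uniform in $\tau$. Near $s=0$ the bracket equals
$$
\bigl(s^2+\gamma s^3+O(s^4)\bigr)\Bigl(-\frac P{s^2}+\frac Ns+O(1)\Bigr)=-P+(N-\gamma P)s+O(s^2).
$$
Therefore $\frac d{d\tau}\xi'(0)=N-\gamma P=-\dot S/S+\sum_jv_jJ(a_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
By~\eqref{scale} and Lemma~\ref{L2},
$$
\log\det\Delta_\ba=\frac U{12}\log S-\bigl(\xi'(0)+\log S\bigr).
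$$
We find the last bracket by integrating~\eqref{J}; the constant $J_0$ drops out because $\sum v_j=0$. This gives
\begin{equation}\label{C}
\log\det\Delta_\ba=\frac U{12}\bigl(\log(4S)-24\log A\bigr)+\sum_j\Bigl(R(a_j)-\frac12\log a_j\Bigr)+C_0,
\end{equation}
with $C_0$ independent of $\ba$. By~\eqref{S}, $\log(4S)-24\log A=\log U+V-\kappa$. It remains to show that $C_0=-R(1)-\log2$.

For this we use the equilateral envelope, whose spectrum is explicit (cf.~\cite{AS2}). It is the quotient of the hexagonal flat torus of area $3$ by a rotation of order three. The eigenvalues of the torus are $8\pi^23^{-3/2}(m^2+mn+n^2)$ with $(m,n)\in\mathbb Z^2$. The rotation permutes the nonconstant exponentials freely, so passing to the quotient divides the multiplicity of each nonzero eigenvalue by three. Recall the classical factorization
$$
\sum_{(m,n)\neq(0,0)}(m^2+mn+n^2)^{-s}=6\zeta_R(s)L(s),
$$
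where $L$ is the Dirichlet series of the nontrivial character modulo $3$. It gives, for $\ba=(\frac13,\frac13,\frac13)$,
$$
\zeta_\ba(s)=2\bigl(8\pi^23^{-3/2}\bigr)^{-s}\zeta_R(s)L(s).
$$
The Hurwitz zeta function satisfies $\zeta_H(0,x)=\frac12-x$ and $\zeta_H'(0,x)=\log\Gamma(x)-\frac12\log(2\pi)$; see~\cite[\S13.21]{WW}. Since $L(s)=3^{-s}(\zeta_H(s,\frac13)-\zeta_H(s,\frac23))$, we get
\begin{equation}\label{L}
L(0)=\frac13,\qquad L'(0)=G-\frac13\log3,\qquad\text{where } G=\log\frac{\Gamma(1/3)}{\Gamma(2/3)}.
\end{equation}
Hence
\begin{equation}\label{equi}
\log\det\Delta_{-2/3}=G-\frac13\log(4\pi)+\frac16\log3.
\end{equation}
At the same point $U=8$ and $\log S=\log\pi+3G$. With the value of $3R(1/3)$ from Lemma~\ref{LR}, the right side of~\eqref{C} becomes
$$
G+\frac23\log(4\pi)-\log(2\pi)+\frac16\log3+R(1)+C_0.
$$
Comparison with~\eqref{equi} gives $C_0=-R(1)-\log2$.
\end{proof}

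\section{Absolute minimum and small-angle asymptotics}\label{Min}

We first note two properties of the function $g$ in~\eqref{UV}. Its second derivative
$$
g''(x)=\sum_{n\geq1}\Bigl(\frac1{(n+x)^2}-\frac1{(n+1-x)^2}\Bigr)
$$
decreases on $[0,1]$ from $1$ to $-1$. Also $g(0)=0$ and $g(1-x)=-g(x)$. Therefore
\begin{equation}\label{V}
V=g(a_1)+g(a_2)-g(a_1+a_2)=-\int_0^{a_1}\!\!\int_0^{a_2}g''(x+y)\,dy\,dx,
\end{equation}
and in particular $|V|\leq a_1a_2$.

\begin{proof}[Proof of Theorem~\ref{main}]
1. Every term in~\eqref{logdet} is real analytic on $\Sigma$.

\medskip
2. Let $x=\beta+1$ and $y=-2\beta-1$, so that $\ba=(x,x,y)$. As $x\to0$ we have $U=2/x+2x+O(x^2)$ and $V=O(x^2)$. By Lemma~\ref{LR}, $2R(x)+R(y)-R(1)=O(x)$. Thus~\eqref{logdet} reads
$$
\log\det\Delta_\beta=\frac16\Bigl(\frac1x+x\Bigr)\Bigl(\log\frac2x-\kappa\Bigr)-\log(2x)+O(x),
$$
which is~\eqref{As1}.

As $y\to0$ we have $U=1/y+3+4y+O(y^2)$. The values $g'(0)=1-2\gamma$ and $g'(\frac12)=4-2\gamma-4\log2$ give
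$$
V=g(y)+2g\Bigl(\frac{1-y}2\Bigr)=(4\log2-3)y+O(y^2).
$$
Hence $\log U+V=-\log y+4y\log2+O(y^2)$, and~\eqref{logdet} reads
\begin{align*}
\log\det\Delta_\beta={}&-\frac1{12}\Bigl(\frac1y+3+4y\Bigr)(\log y+\kappa)+\frac{\log2}3\\
&-\frac12\log y+2R(1/2)-R(1)+O(y).
\end{align*}
Inserting the value of $2R(1/2)-R(1)$ from Lemma~\ref{LR} gives~\eqref{As2}.

\medskip
3. We differentiate along a line as in Section~\ref{Unif}. Put
$$
Q=\sum_j\frac{v_j^2}{a_j^2}>0,\qquad W=\log U+V+1-\kappa.
$$
Differentiate~\eqref{logdet} twice, drop the terms with $R''\geq0$, and complete a square:
\begin{equation}\label{square}
12\frac{d^2}{d\tau^2}\log\det\Delta_\ba\geq6Q+\frac{(\dot U+U\dot V)^2}U+U(\ddot V-\dot V^2)+\ddot UW.
\end{equation}
We show that $6Q$ outweighs the last two terms. Number the angles so that $a_3$ is the largest at the point considered, and put $p=a_1a_2$. Then $p\leq a_3^2$, and so
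$$
p\leq(a_1a_2a_3)^{2/3}\leq\frac19,\qquad pU\leq a_1+a_2+\frac p{a_3}\leq1.
$$

\emph{The term $U(\ddot V-\dot V^2)$.} Differentiate~\eqref{V}. Since $g''$ is decreasing and $|g''|\leq1$,
\begin{align*}
|\dot V|&\leq a_2|v_1|+a_1|v_2|\leq p\sqrt{2Q},\\
\ddot V&=g''(a_1)v_1^2+g''(a_2)v_2^2-g''(a_1+a_2)(v_1+v_2)^2\geq-2|v_1v_2|\geq-pQ.
\end{align*}
Hence $U(\ddot V-\dot V^2)\geq-pU(1+2p)Q\geq-\frac{11}9Q$.

\emph{The term $\ddot UW$.} By the inequality between the arithmetic and harmonic means, the three numbers $1/a_j$ have sum at least $9$, and any two of them have sum at least $4$. So $U\geq8$ and $1/a_j\leq U-3$, which gives
$$
0\leq\ddot U=2\sum_j\frac{v_j^2}{a_j^3}\leq2(U-3)Q.
$$
From $V\geq-\frac19$, $\kappa<3.44$, and $\log8>2.079$ we get $W\geq\log\frac U8-\frac{19}{40}$. For $U\geq8$ the function $(U-3)(\log\frac U8-\frac{19}{40})$ has derivative at least $\frac58-\frac{19}{40}>0$. It is therefore at least $-\frac{19}8$, its value at $U=8$. Whatever the sign of $W$, it follows that $\ddot UW\geq-\frac{19}4Q$.

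Now~\eqref{square} gives
$$
12\frac{d^2}{d\tau^2}\log\det\Delta_\ba\geq\Bigl(6-\frac{11}9-\frac{19}4\Bigr)Q=\frac Q{36}>0.
$$

Finally, the determinant takes the same value at the three cyclic permutations of $\ba$, and their average is $(\frac13,\frac13,\frac13)$. By strict convexity this point is the unique minimizer. The minimum is~\eqref{equi}, which equals the right side of~\eqref{minval} because $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$.
\end{proof}

\section{Determinant on envelopes of non-unit area}\label{Area}

The Laplacian on the envelope of area $\sigma$ is $\sigma^{-1}\Delta_\ba$. By Lemma~\ref{L2},
$$
\log\det(\sigma^{-1}\Delta_\ba)=\log\det\Delta_\ba-\Bigl(\frac U{12}-1\Bigr)\log\sigma.
$$
By symmetry, the equilateral envelope is a critical point for every $\sigma$. Since $\ddot U>0$, this function is strictly convex on $\Sigma$ when $\sigma\leq1$, and the equilateral envelope is then its unique minimizer. For the same reason it is a strict local maximum when $\sigma$ is large. This is the change of behaviour described in~\cite[Section 7]{K} and~\cite{K3}.

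\appendix
\section{The auxiliary integral}\label{APX}

Up to a factor $-2$, the function $R$ is the remainder integral for the derivative of the Barnes double zeta function in~\cite[Appendix A]{K}. The two values below are special cases of formulas recalled there. We prove what we need directly.

\begin{lemma}\label{LR}
The function $R$ is real analytic and convex on $(0,\infty)$, and $R(a)=O(a)$ as $a\to0^+$. With $G$ as in~\eqref{L},
\begin{align*}
2R(1/2)-R(1)&=6\log A-\tfrac12\log(2\pi)-\tfrac56\log2,\\
3R(1/3)-R(1)&=16\log A-\log(2\pi)-\tfrac43\log3-G.
\end{align*}
\end{lemma}

\begin{proof}
The partial fraction expansion of $\coth$ gives
$$
f(x)=\sum_{n\geq1}\frac{x^3}{\pi^2n^2(x^2+4\pi^2n^2)}.
$$
So $f$ is holomorphic in the sector $|\arg x|<\pi/4$ and satisfies $|f(x)|\leq|x|/6$ there. This proves that $R$ is analytic and $R(a)=O(a)$. The series also shows that $f'\geq0$ on $(0,\infty)$. Since $a(e^{x/a}-1)$ decreases in $a$, the derivative
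$$
R'(a)=\int_0^\infty\frac{f'(x)\,dx}{a(e^{x/a}-1)}
$$
increases. Thus $R$ is convex.

For $\Re s>2$ we have
\begin{align*}
Z_a(s):={}&\sum_{m\in\mathbb Z}\sum_{n\geq1}(a|m|+n)^{-s}=\frac1{\Gamma(s)}\int_0^\infty\frac{\coth(ay/2)}{e^y-1}\,y^{s-1}dy\\
={}&\frac{2\zeta_R(s-1)}{a(s-1)}+\frac{as\,\zeta_R(s+1)}6-\frac1{\Gamma(s)}\int_0^\infty\frac{f(ay)}{e^y-1}\,y^{s-1}dy.
\end{align*}
Continuing the last line to $s=0$ and differentiating, we find
\begin{equation}\label{RZ}
R(a)=\frac{2\log A}a+\frac{\gamma a}6-Z_a'(0).
\end{equation}
Let $q\in\{1,2,3\}$, put $e_1=e_2=0$ and $e_3=1$, and let $\chi$ be the nontrivial character modulo $3$. For $k\geq1$ the equation $|m|+qn=k$ has exactly $2k/q-1+e_q\chi(k)/3$ solutions with $m\in\mathbb Z$ and $n\geq1$. Hence
$$
Z_{1/q}(s)=q^s\Bigl(\frac2q\zeta_R(s-1)-\zeta_R(s)+\frac{e_q}3L(s)\Bigr).
$$
By~\eqref{L},
$$
qZ'_{1/q}(0)=2\zeta_R'(-1)+\frac q2\log(2\pi)+\frac{3q-1}6\log q+e_qG.
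$$
Substituting this into~\eqref{RZ} gives the stated values of $qR(1/q)-R(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{AS1} E. Aurell, P. Salomonson, On functional determinants of Laplacians in polygons and simplicial complexes, Comm. Math. Phys. 165 (1994), 233--259; arXiv:hep-th/9304031.

\bibitem{AS2} E. Aurell, P. Salomonson, Further results on functional determinants of Laplacians in simplicial complexes, arXiv:hep-th/9405140.

\bibitem{BFK} D. Burghelea, L. Friedlander, T. Kappeler, Meyer--Vietoris type formula for determinants of elliptic differential operators, J. Funct. Anal. 107 (1992), 34--65.

\bibitem{Ch} J. Cheeger, Spectral geometry of singular Riemannian spaces, J. Differential Geom. 18 (1983), 575--657.

\bibitem{CGO} A. Comtet, Y. Georgelin, S. Ouvry, Statistical aspects of the anyon model, J. Phys. A 22 (1989), 3917--3925.

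\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, Table of Integrals, Series, and Products, 7th ed., Academic Press, 2007.

\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly 73 (1966), no.~4, part II, 1--23.

\bibitem{K} V. Kalvin, Spectral determinant on Euclidean isosceles triangle envelopes of fixed area as a function of angles: absolute minimum and small-angle asymptotics, arXiv:2010.02209.

\bibitem{K2} V. Kalvin, Polyakov--Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, arXiv:1910.00104.

\bibitem{K3} V. Kalvin, Determinants of Laplacians for constant curvature metrics with three conical singularities on $2$-sphere, arXiv:2112.02771.

\bibitem{K4} V. Kalvin, Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary, arXiv:2610.35383.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

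\bibitem{Kok} A. Kokotov, Compact polyhedral surfaces of an arbitrary genus and determinants of Laplacians, arXiv:0906.0717.

\bibitem{KK} A. Kokotov, D. Korikov, On an infinitesimal Polyakov formula for genus zero polyhedra, arXiv:2504.17652.

\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, Extremals of determinants of Laplacians, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.

\bibitem{Sp} M. Spreafico, Zeta function and regularized determinant on a disc and on a cone, J. Geom. Phys. 54 (2005), 355--371.

\bibitem{WW} E. T. Whittaker, G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
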